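\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\interior}{int}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oq}{\tfrac1q}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[$F$-splittings via localization]{$F$-splittings of seminormal monoid algebras via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hering and Tucker describing the $p^{-e}$-linear maps on a seminormal affine monoid algebra. We localize the monoid at a face, where each condition of the theorem can be read off from one membership test. The argument works for every $e\geq1$, which answers their question about small $e$. We also recover their formulas for the $F$-splitting ratio and the test ideal.
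\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and a power $q=p^e$ with $e\geq 1$. For a domain $R$ of finite type over $k$, the splittings of the $e$th iterate of Frobenius lie in $\Hom_R(F^e_*R,R)$, where $F^e_*R=R^{1/q}$. This module was described by Payne \cite{Pay} for normal monoid algebras and by Hering and Tucker \cite{HT} for seminormal ones. The purpose of this note is to give a short, self-contained proof of the second description.

Our tool is localization at a face. It is standard in the study of non-normal monoids, and appears in the work of Bruns, Li and R\"omer \cite{BLR}, Katth\"an \cite{Kat}, and Egert and S\"u\ss{} \cite{ES}.

Let $S$ be an affine monoid with lattice $M=\Z S$ and pointed cone $C=\mathbb R_{\geq0}S$. Put $R=k[S]$, $\overline S=C\cap M$ and $\overline R=k[\overline S]$. Let $\sigma$ be the dual cone of $C$, and let $v_\rho$ be the primitive generator of an extremal ray $\rho$ of $\sigma$. For a face $D$ of $C$, with linear span $\ang D$ and relative interior $\interior(D)$, set
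\[
M_D=\Z(S\cap D),\qquad L_D=M\cap\ang D,\qquad D^*=\sigma\cap D^\perp .
\]
We assume throughout that $S$ is \emph{seminormal}, meaning that $M_D\cap\interior(D)\subseteq S$ for every face $D$. This is equivalent to seminormality of $R$; see \cite[Section~2]{BLR}. Following \cite{HT}, a face $D$ is \emph{relatively unsaturated}, or an \emph{RUF}, if $D=C$ or some point of $L_D\setminus M_D$ lies in $M_E$ for every face $E\supsetneq D$. It is a \emph{$p$-face} if $p$ divides $[L_D:M_D]$.

For $a\in\oq M$, define a $k[M]$-linear map
\[
\pi_a\colon k[\oq M]\to k[M],\qquad
x^u\mapsto\begin{cases}x^{a+u}&\text{if }a+u\in M,\\ 0&\text{otherwise.}\end{cases}
\]
We write $\pi_a\in\Hom_R(F^e_*R,R)$ if it sends $F^e_*R=k[\oq S]$ into $R$. The maps with this property form a $k$-basis of $\Hom_R(F^e_*R,R)$.

\begin{theorem}\label{thm:maps}
Let $e\geq1$ and $a\in\oq M$. Then $\pi_a\in\Hom_R(F^e_*R,R)$ if and only if both of the following hold.
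\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ang{a,v_\rho}>-1$ for every $\rho$. Equivalently, $\pi_a$ sends $F^e_*\overline R$ into $\overline R$.
\item Every RUF $D$ that lies in no strictly larger $p$-face satisfies:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $a\in\ang D$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $qa\in M_D$ when $D$ is not a $p$-face,
\item $qa\notin qL_D+M_D$ when $D$ is a $p$-face;
\end{enumerate}
\item if $a\notin\ang D$, then $\ang{a,v}>0$ for some $v\in D^*$.
\end{enumerate}
\end{enumerate}
In that case $\pi_a(F^e_*R)\cap k[D\cap M]=0$ for every $p$-face $D$.
\end{theorem}

Hering and Tucker take $q$ large enough to kill the $p$-power torsion of each $L_D/M_D$. Then $q(L_D/M_D)$ is the subgroup of elements of order prime to $p$, so $qL_D+M_D$ equals
\[
\widetilde M_D=\{y\in L_D\mid my\in M_D\text{ for some integer $m$ prime to }p\},
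\]
and Theorem~\ref{thm:maps} becomes exactly \cite[Theorem~1.1]{HT}. For smaller $q$ it answers \cite[Question~4.5]{HT}.

The proof in \cite{HT} is the only earlier one we know of. Most of it concerns necessity, which is shown by constructing a monomial whose image leaves $R$. This takes three cases for (1) and four further constructions for (2), the last of them inside an auxiliary face determined by $D$ and $a$. We avoid these constructions by observing that the map $w\mapsto q(w-a)$ must preserve the complement of each localization $S+M_D$, and by describing that complement once, in Proposition~\ref{prop:local}. Each condition then comes from applying the map to a point chosen without reference to $a$. The proposition also replaces the induction on codimension in \cite[Proposition~3.4]{HT}. For sufficiency we follow the outline of \cite{HT}. The whole proof occupies Sections~\ref{sec:monoids}, \ref{sec:frob} and~\ref{sec:proof}.

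The rest of the note shows that the two applications in \cite{HT} follow quickly. The first concerns the $F$-splitting ratio, which was computed independently by De~Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN}. Let $D_S$ be the intersection of all RUFs, and put
\[
P_S=\{y\in D_S\mid \ang{y,v_\rho}<1\text{ for all }\rho\}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{HT}}]\label{thm:ratio}
If $R$ is $F$-split, its $F$-splitting numbers are $a_e(R)=\#(\oq S\cap P_S)$. Its splitting dimension is $\dim D_S$, its $F$-splitting ratio is the volume of $P_S$ relative to the lattice $M_{D_S}$, and its splitting prime is spanned by the $x^u$ with $u\in S\setminus D_S$.
\end{theorem}

The second is the list of ideals fixed by the Cartier algebra $\sC$, given in Theorem~\ref{thm:fixed}. It has the following consequence.

\begin{corollary}[{\cite[Corollary~1.3]{HT}}]\label{cor:test}
Every $\sC$-fixed ideal is radical, and an intersection of $\sC$-fixed ideals is $\sC$-fixed. The test ideal is spanned by the monomials of $R$ lying on no proper RUF. The non-$F$-pure ideal is spanned by those lying on no $p$-face.
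\end{corollary}

\begin{example}
Take $p=2$ and $S=\{(i,j)\in\Z_{\geq0}^2\mid j>0\text{ or }i\in4\Z\}$, as in \cite[Example~4.4]{HT}. The only proper RUF is the horizontal ray $D$, with $L_D=\Z$ and $M_D=4\Z$. So $\pi_a\in\Hom_R(F^e_*R,R)$ for $a=(\alpha,\beta)$ exactly when $\alpha>-1$ and either $\beta>0$, or $\beta=0$ and $q\alpha\notin q\Z+4\Z$. For $q=2$ this correctly excludes $a=(1,0)$, which the condition $qa\notin\widetilde M_D$ would admit.
\end{example}

\section{Preliminaries}

\subsection{Faces}
We use the following standard facts about a face $D$ of $C$. The cone $D^*$ is generated by the $v_\rho$ that it contains, $\ang D$ is their common zero set, and $D=C\cap\ang D$. A point of $C$ lies in $\interior(D)$ if and only if the $v_\rho$ vanishing on it are exactly those in $D^*$. The cone $D$ is generated by $S\cap D$, so $S$ meets $\interior(D)$ and $L_D/M_D$ is finite. Finally, $M_D\subseteq M_E$ for $D\subseteq E$, and $M_C=L_C=M$.

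\subsection{Invariants used in Sections \ref{sec:ratio} and \ref{sec:test}}
For an ideal $I\subseteq R$, let $\sC_+(I)$ be the sum of the ideals $\phi(F^e_*I)$ over all $e\geq1$ and all $\phi\in\Hom_R(F^e_*R,R)$. The ideal $I$ is \emph{$\sC$-fixed} if $\sC_+(I)=I$. Among such ideals, the smallest nonzero one is the \emph{test ideal} and the largest is the \emph{non-$F$-pure ideal}.

The \emph{$F$-splitting number} $a_e(R)$ is the largest rank of a free summand of $F^e_*R$, and $R$ is \emph{$F$-split} when these numbers are positive. If $a_e(R)/q^\delta$ has a finite positive limit as $e\to\infty$, then $\delta$ is the \emph{splitting dimension} and the limit is the \emph{$F$-splitting ratio}. The \emph{splitting prime} consists of the $f\in R$ with $\sC_+(fR)\subseteq\fm$, where $\fm$ is the monomial maximal ideal. See \cite{AE}.

\section{Localizations of seminormal monoids}\label{sec:monoids}

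The localization of $S$ at a face $D$ is
\[
S_D=S+M_D=\{y\in M\mid y+s\in S\text{ for some }s\in S\cap D\}.
\]
For $D=\{0\}$ the following test is \cite[Proposition~3.4(1)]{HT}, and for facets it is due to Li; see \cite[Lemma~3.2]{BLR}. It can also be viewed as a seminormal form of Katth\"an's description of the holes of a localization \cite[Section~3]{Kat}. We prove it directly.

\begin{proposition}\label{prop:local}
A point $y\in M$ lies outside $S_D$ if and only if
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\ang{y,v}<0$ for some $v\in D^*$, or
\item $y\in L_E\setminus M_E$ for some RUF $E\supseteq D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Points of $S_D$ satisfy neither condition: they are nonnegative on $D^*$, and $S_D\cap L_E=(S\cap E)+M_D\subseteq M_E$ for $E\supseteq D$.

Now suppose that $y\notin S_D$ and that (A) fails. Pick $s\in S\cap\interior(D)$. For large $n$ we have $\ang{y+ns,v_\rho}\geq0$ for all $\rho$, with equality only if $v_\rho\in D^*$. Thus $y+ns\in\interior(E)$ for a face $E\supseteq D$. Since $y+ns\notin S$, seminormality gives $y+ns\notin M_E$, and so $y\in L_E\setminus M_E$. A maximal face $E\supseteq D$ with $y\in L_E\setminus M_E$ is an RUF by definition.
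\end{proof}

The next fact is part of \cite[Lemma~3.7]{HT}.

\begin{lemma}\label{lem:pface}
A maximal $p$-face $D$ is an RUF.
\end{lemma}

\begin{proof}
Take $h\in L_D$ of order $p$ modulo $M_D$. For a face $E\supsetneq D$, we have $ph\in M_E$ and $L_E/M_E$ has no $p$-torsion, so $h\in M_E$.
\end{proof}

\section{The homomorphisms from \texorpdfstring{$F^e_*R$}{F*R} to \texorpdfstring{$R$}{R}}

\subsection{Frobenius as a map of the lattice}\label{sec:frob}
We first recall why the $\pi_a$ give a basis; compare \cite[Lemma~4.1]{Pay}. As $F^e_*R$ is a finitely generated $\oq M$-graded $R$-module, $\Hom_R(F^e_*R,R)$ is graded. A map of degree $a$ extends to $k[\oq M]$ and is determined there by its value at $x^{-a}$, so it is a scalar multiple of $\pi_a$.

Fix $a\in\oq M$ and define
\[
T\colon M\to M,\qquad T(w)=qw-qa .
\]
The image $\pi_a(F^e_*R)$ is spanned by the $x^w$ with $T(w)\in S$. Hence
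\begin{equation}\label{eq:T}
\pi_a\in\Hom_R(F^e_*R,R)\iff T^{-1}(S)\subseteq S .
\end{equation}

\begin{lemma}\label{lem:localize}
If $T^{-1}(S)\subseteq S$, then $T$ maps $M\setminus S_D$ into itself for every face $D$.
\end{lemma}

\begin{proof}
If $T(w)+s\in S$ with $s\in S\cap D$, then $T(w+s)=T(w)+qs\in S$, so $w+s\in S$.
\end{proof}

\begin{lemma}\label{lem:group}
Let $D$ be a face with $a\in\ang D$. Condition \textup{(2)(a)} holds for $D$ if and only if $T$ maps $L_D\setminus M_D$ into itself.
\end{lemma}

\begin{proof}
Let $\beta$ be the class of $qa$ in $L_D/M_D$. The second condition says that $q\xi=\beta$ has no nonzero solution $\xi$ in this group. If $D$ is not a $p$-face, there is exactly one solution, and it is zero if and only if $\beta=0$. If $D$ is a $p$-face, multiplication by $q$ has nontrivial kernel, so there is a nonzero solution if and only if there is any solution, that is, $\beta\in q(L_D/M_D)$.
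\end{proof}

\subsection{The seminormal case}\label{sec:proof}
Call a face \emph{relevant} if it is an RUF lying in no strictly larger $p$-face. These are the faces in condition (2).

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Suppose first that $\pi_a\in\Hom_R(F^e_*R,R)$. By \eqref{eq:T} and Lemma~\ref{lem:localize}, $T$ maps each $M\setminus S_D$ into itself.

\smallskip\noindent\emph{Condition} (1).
Let $D$ be the facet with $D^*=\rho$. By Proposition~\ref{prop:local}, $S_D$ contains every point of $M$ on which $v_\rho$ is positive, and none on which it is negative. So $v_\rho$ attains a maximum $m\in\{-1,0\}$ on $M\setminus S_D$, say at $h$. Then $qm-q\ang{a,v_\rho}=\ang{T(h),v_\rho}\leq m$, whence
\[
\ang{a,v_\rho}\geq(1-\oq)m>-1 .
\]

\noindent\emph{Condition} (2)(a).
Let $D$ be an RUF with $a\in\ang D$. By Proposition~\ref{prop:local}, $L_D\setminus M_D=L_D\cap(M\setminus S_D)$. The map $T$ preserves both sets on the right, so Lemma~\ref{lem:group} applies.

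\smallskip\noindent\emph{Condition} (2)(b).
Let $D$ be relevant, with $\ang{a,v}\leq0$ for all $v\in D^*$. We must show that $a\in\ang D$, so we may assume $D\neq C$. Choose $h\in L_D\setminus M_D$ lying in $M_E$ for all $E\supsetneq D$. Then $h\notin S_D$, so $T(h)\notin S_D$. As $T(h)$ is nonnegative on $D^*$, Proposition~\ref{prop:local} gives an RUF $E\supseteq D$ with
\[
qh-qa\in L_E\setminus M_E .
\]
In particular $a\in\ang E$. If $E\neq D$, then $E$ is not a $p$-face, so $qa\in M_E$ by the previous step. Also $h\in M_E$, which contradicts the display. Hence $E=D$.

\smallskip\noindent\emph{The converse.}
Assume the inequalities in (1), and assume (2). Let $w\in M$ with $u=T(w)\in S$, so that $w=a+\oq u$. The integers $\ang{w,v_\rho}$ exceed $-1$, so $w\in C$.

Let $D$ be a relevant face containing $w$. For $v\in D^*$ we have $\ang{a,v}=-\oq\ang{u,v}\leq0$, so $a\in\ang D$ by (2)(b). Hence $u\in S\cap D\subseteq M_D$, and $w\in M_D$ by Lemma~\ref{lem:group}. Moreover $qa=qw-u\in qL_D+M_D$, so $D$ is not a $p$-face, by (2)(a)(ii).

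Maximal $p$-faces are relevant by Lemma~\ref{lem:pface}. Therefore $w$ lies on no $p$-face, which proves the last sentence of the theorem. It also shows that every RUF $D$ containing $w$ is relevant, and so has $w\in M_D$. Proposition~\ref{prop:local} for the face $\{0\}$ now gives $w\in S$, as \eqref{eq:T} requires.

\smallskip
It remains to compare the two forms of (1). The monoid $\overline S$ is seminormal, so the first step, applied to $\overline S$, shows that $T^{-1}(\overline S)\subseteq\overline S$ forces the inequalities. Conversely, the inequalities give $w\in C$ whenever $T(w)\in C$, as above.
\end{proof}

\subsection{The \texorpdfstring{$F$}{F}-splitting ratio and the splitting prime}\label{sec:ratio}
Both applications depend only on knowing when $x^{u/q}$ can be sent to $x^w$.

\begin{corollary}\label{cor:pairs}
Let $u,w\in S$ and $a=w-\oq u$. If $\pi_a\in\Hom_R(F^e_*R,R)$, then
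\begin{equation}\label{eq:star}\tag{$\star$}
\text{$w$ lies on no $p$-face, and every RUF containing $w$ contains $u$.}
\end{equation}
The converse holds when $\ang{u,v_\rho}<q$ for all $\rho$.
\end{corollary}

\begin{proof}
The first claim was shown in the converse part of the last proof. For the second, we have $\ang{a,v_\rho}>\ang{w,v_\rho}-1$ for all $\rho$, which gives (1). Let $D$ be an RUF. If $w\notin D$, some $v_\rho\in D^*$ has $\ang{w,v_\rho}\geq1$, so $\ang{a,v_\rho}>0$. If $w\in D$, then by \eqref{eq:star} $D$ is not a $p$-face and $qa=qw-u\in M_D$. In both cases (2) holds for $D$.
\end{proof}

Call $u\in S$ an \emph{exponent} of an ideal $I$ if $x^u$ occurs in some element of $I$.

\begin{corollary}\label{cor:image}
For any ideal $I$, the ideal $\sC_+(I)$ is spanned by the $x^w$ with $w\in S$ such that \eqref{eq:star} holds for some exponent $u$ of $I$.
\end{corollary}

\begin{proof}
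Expanding a homomorphism in the basis $\pi_a$ shows that $\sC_+(I)$ lies in this span. Conversely, let $x^u$ occur in $f\in I$ and let \eqref{eq:star} hold. Take $q$ so large that Corollary~\ref{cor:pairs} applies and no other exponent occurring in $f$ is congruent to $u$ modulo $qM$. Then $\pi_{w-u/q}(f^{1/q})$ is a nonzero scalar multiple of $x^w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $U$ be the set of $u\in\oq S$ with $\pi_{-u}\in\Hom_R(F^e_*R,R)$. The pairing $\Hom_R(F^e_*R,R)\times F^e_*R\to R/\fm$ sends $(\pi_a,x^u)$ to $1$ if $a=-u$, and to $0$ otherwise. Its rank is thus $\#U$, so $a_e(R)\leq\#U$. If $u,u'\in U$ are congruent modulo $M$, then $\pm(u-u')\in S$, so $u=u'$. Hence $\pi_{-u}(x^{u'})=0$ for distinct $u,u'\in U$, and the $x^u$ with $u\in U$ form a basis of a free summand. So $a_e(R)=\#U$.

As $R$ is $F$-split, $U$ is nonempty. Corollary~\ref{cor:pairs} with $w=0$ shows that there are no $p$-faces and, together with condition (1), that $U=\oq S\cap P_S$. This set lies in $\oq M_{D_S}$ and contains all points of that lattice in the relative interior of $P_S$. Since $P_S$ is bounded and convex of dimension $\dim D_S$, the ratio $\#U/q^{\dim D_S}$ tends to its volume. Finally, by Corollary~\ref{cor:image}, $\sC_+(fR)\subseteq\fm$ if and only if no monomial of $f$ lies on $D_S$.
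\end{proof}

\section{Test ideals}\label{sec:test}

For a union $Z$ of faces of $C$, possibly empty, let $I_Z$ be the ideal spanned by the $x^u$ with $u\in S\setminus Z$.

\begin{theorem}[{\cite[Theorem~5.2]{HT}}]\label{thm:fixed}
The $\sC$-fixed ideals are the $I_Z$ for which $Z$ is a union of intersections of RUFs and contains every $p$-face.
\end{theorem}

\begin{proof}
Given an ideal $I$, let $Z(I)$ be the union of the maximal $p$-faces and of those intersections of RUFs that contain no exponent of $I$. By Lemma~\ref{lem:pface}, $Z(I)$ has the stated form. A point $w\in S$ lies outside $Z(I)$ exactly when it is on no $p$-face and the intersection of the RUFs through $w$ contains an exponent of $I$. So Corollary~\ref{cor:image} says that $\sC_+(I)=I_{Z(I)}$, and every fixed ideal is on the list. Conversely, let $Z$ be as in the statement. The exponents of $I_Z$ are the points of $S\setminus Z$, so $Z(I_Z)\cap S=Z\cap S$ and $I_Z$ is fixed.
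\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Each $I_Z$ is the intersection of the prime ideals $I_D$ over the faces $D\subseteq Z$, and $I_Z\cap I_{Z'}=I_{Z\cup Z'}$. The largest $Z\neq C$ in Theorem~\ref{thm:fixed} is the union of the proper RUFs. The smallest is the union of the $p$-faces.
\end{proof}

\begin{thebibliography}{DMN22}

\bibitem[AE05]{AE}
I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[BLR06]{BLR}
W.~Bruns, P.~Li, and T.~R\"omer, \emph{On seminormal monoid rings}, J. Algebra \textbf{302} (2006), 361--386.

\bibitem[DMN22]{DMN}
A.~De~Stefani, J.~Monta\~no, and L.~N\'u\~nez-Betancourt, \emph{Purity of monoids and characteristic-free splittings in semigroup rings}, arXiv:2210.03358.

\bibitem[ES26]{ES}
K.~Egert and H.~S\"u\ss, \emph{On the first-order deformations of seminormal affine toric varieties}, arXiv:2608.30671.

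\bibitem[HT25]{HT}
M.~Hering and K.~Tucker, \emph{$F$-splittings of seminormal monoid algebras}, arXiv:2501.12091.

\bibitem[Kat12]{Kat}
L.~Katth\"an, \emph{Non-normal affine monoids}, arXiv:1209.6258.

\bibitem[Pay09]{Pay}
S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), 107--119.

\end{thebibliography}

\end{document}
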